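\documentclass[12pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\row}{\operatorname{row}}
\begin{document}
\title{The Subpacketization of Minimum Storage Regenerating Codes via Multiaccess Placement Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the subpacketization $\ell$ of linear minimum storage regenerating (MSR) codes. Such a code has $n$ nodes, any $k$ of which determine the data, and it repairs any $h$ failed nodes from any $d$ helpers with the least possible download. Let $q=d-k+h$. For one failure, the known codes have $\log\ell\approx(n/q)\log q$, while the lower bound of Alrabiah and Guruswami is $\log\ell=\Omega(k/q)$; whether the factor $\log q$ is necessary was left open. For several failures the known codes have $\log\ell=\Omega(n)$. We close both gaps: for every fixed $h$, $q\geq 2h$ and code rate at least $1/2$, the least subpacketization satisfies $\log\ell=\Theta((k/q)\log q)$. We treat the storage nodes as the cache-nodes of a multiaccess network and the failure patterns as its users. An orthogonal array placement then gives codes with $\ell=hq^{\lceil hn/q\rceil}$ when $h$ divides $q$, and with an exponent of the same order otherwise. Conversely, we extend the star counts of the placement array to arbitrary linear repair schemes. For one failure this proves $\ell\geq q^{(k-1)/(2q)}$ over every field. As a by-product, the same order is obtained for the cooperative repair of two failures.
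\end{abstract}

\section{Introduction}
A distributed storage system protects a file by spreading it over $n$ nodes with a maximum distance separable (MDS) code. Each node holds $\ell$ symbols, and any $k$ nodes suffice to recover the file. When $h$ nodes fail, their content is rebuilt from $d$ surviving nodes, called helpers. By the cut-set bound \cite{DGWWR,CJMRS}, the helpers must send on average at least $h\ell/q$ symbols each, where $q=d-k+h$. Codes meeting this bound are referred to as minimum storage regenerating (MSR) codes. The parameter $\ell$ is the subpacketization. It governs the smallest file that can be stored and the complexity of a repair, and finding its least value is a basic problem on regenerating codes.

Most works consider one failure and $d=n-1$, so that $q$ equals the redundancy $r=n-k$. Codes with $\ell=r^{\lceil n/r\rceil}$ were given in \cite{SAK,YB2}. The exponent was lowered to $k/(r+1)$ for the repair of systematic nodes in \cite{WTB}, and $\ell=q^{\lceil n/(q+1)\rceil}$ was achieved for all nodes and every $d$ in \cite{LWHY}. Essentially matching lower bounds are known when the helpers send uncoded symbols \cite{TWB,BK}. For general linear repair, it was shown in \cite{GTC} that $\log\ell=\Omega(\sqrt{k/r})$. Alrabiah and Guruswami \cite{AG} then proved
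\begin{align}\label{eq-AG}
\ell\geq\left(\frac{r^2}{r^2-r+1}\right)^{(k-1)/2},
\end{align}
which is about $e^{k/(2r)}$, and left open whether the base can be raised to $r$. The question matters most at a fixed code rate. There \eqref{eq-AG} is a constant, whereas the known codes have $\ell$ polynomial in $n$, with a degree that grows as the rate approaches $1$.

For $h\geq2$ the gap is much wider. The codes in \cite{YB1} have $\ell=\mathrm{lcm}(d-k+1,\ldots,q)^n$. This was reduced to $q(d-k+1)^n$ in \cite{Ye} and to $q(d-k+1)^{\lceil n/2\rceil}$ in \cite{ZLH}, in both cases with cooperative repair. In all the constructions known to us, the exponent is linear in $n$ however large $q$ is.

In a different line of work, Cheng, Wan, Elia and Caire \cite{CWEC} studied multiaccess coded caching, where each user reads several cache-nodes. They identify the cache-nodes with the points of a group divisible design (GDD) and the users with its blocks. Packets are placed on the points by the rows of an orthogonal array (OA), and the delivery is obtained by overwriting a row in the coordinates of a block. The number of OA rows then depends on the number of groups, rather than on the much larger number of users.

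\paragraph*{Main contributions}
We carry this idea to repair. A storage node becomes a point, a failure pattern becomes a user, and the download for a pattern consists of the downloads assigned to its points. Our results are as follows.
\begin{itemize}
\item Using an OA placement in which $\Theta(q/h)$ nodes share each group, we construct MSR codes for $h$ failures whose exponent is $\lceil O(hn/q)\rceil$ instead of $\lceil n/2\rceil$ (Theorem~\ref{th-code}).
\item We show that the star counts of a placement array can be defined for every linear repair scheme, and that they bound the subpacketization from below (Theorem~\ref{th-converse}). For one failure this gives $\ell\geq r^{(k-1)/(2r)}$, which answers the question in \cite{AG} and improves \eqref{eq-AG} for every $r\geq2$.
\end{itemize}
Together they determine $\log\ell$ up to a constant factor for every fixed $h$. As a by-product, our codes for two failures also admit optimal cooperative repair.

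Several ingredients come from earlier work on storage codes. For one failure, indexing symbols by $[q]^m$ and choosing coefficients generically appear in \cite{WTB,SAK}. The proof of Lemma~\ref{le-cell} adapts the space-sharing pattern of Ye \cite{Ye}. In the converse, Lemma~\ref{le-align} is the reduction of \cite{TWB,AG} written for $h$ failures, and the spaces of matrices preserving the repair subspaces were introduced in \cite{AG}.

\paragraph*{Notations}
\begin{itemize}
\item $[b]=\{1,\ldots,b\}$, and $\F$ is a field.
\item For $\bx\in[q]^m$, the vector $\bx[u\to y]$ is $\bx$ with its coordinate $x_u$ replaced by $y$.
\item $\row(S)$ is the row space of a matrix $S$, and $A|_U$ is the restriction of a linear map $A$ to a subspace $U$.
\end{itemize}

\section{System Model}
Throughout the paper $1\leq h<k<d\leq n-h$, and
\begin{align*}
r=n-k,\qquad q=d-k+h,\qquad\text{so that}\quad h<q\leq r.
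\end{align*}

\begin{definition}\rm
An $(n,k,\ell)$ MDS array code is an $\F$-linear space of dimension $k\ell$ of words $(\bc_1,\ldots,\bc_n)$, where $\bc_j\in\F^\ell$, in which any $k$ of the $\bc_j$ determine the word. It is an $(h,d)$ MSR code if the following holds for every set $\cB$ of $h$ nodes and every disjoint set $\mathcal{H}$ of $d$ nodes. There are $(h\ell/q)\times\ell$ matrices $S_j$, $j\in\mathcal{H}$, such that $(S_j\bc_j)_{j\in\mathcal{H}}$ determines $(\bc_i)_{i\in\cB}$.
\hfill$\square$
\end{definition}

The matrices may depend on $\cB$, $\mathcal{H}$ and $j$. Asking for equal downloads is no restriction.\footnote{Any $q$ helpers must together send at least $h\ell$ symbols, because the other $k-h$ helpers and the $h$ failed nodes are independent. If the total is $dh\ell/q$, then equality holds for every $q$-subset of helpers. Since $q<d$, all downloads are equal.} We denote by $\ell^\star(n,k,h,d)$ the least $\ell$ for which such a code exists over some field.

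In cooperative repair \cite{SH,Ye}, each of the $h$ replacement nodes first downloads $\ell/q$ symbols from every helper. It then receives $\ell/q$ symbols from every other replacement node, and must recover its own content. A linear code with this property is called a cooperative $(h,d)$ MSR code. It is in particular an $(h,d)$ MSR code.

\section{Combinatorial Designs}
We use the point set of a GDD with $m$ groups of size $g$. The points are the pairs $(u,v)\in[m]\times[g]$, and group $u$ consists of the points with first coordinate $u$. We also use the OA whose rows are all the vectors $\bx\in[q]^m$.

\begin{definition}\rm\label{def-array}
Let $\cY_1,\ldots,\cY_g$ be pairwise disjoint nonempty subsets of $[q]$. The node-placement array has a row for each $\bx\in[q]^m$ and a column for each point $(u,v)$. Its entry is a star if $x_u\in\cY_v$, and is null otherwise. For a set $\cB$ of points, $\cB_{\bx}$ denotes the set of points of $\cB$ having a star in row $\bx$.
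\hfill$\square$
\end{definition}

The placement in \cite{CWEC} is the case $g=q$ and $\cY_v=\{v\}$. A block of a GDD meets each group at most once, while a failure pattern need not. The next lemma shows that this property is restored inside each row.

\begin{lemma}\rm\label{le-partition}
Each $\cB_{\bx}$ meets every group at most once. Moreover, $[q]^m$ is partitioned into \emph{cells} on which $\cB_{\bx}$ is constant. The cell of $\bx$ is obtained by letting $x_u$ range over $\cY_v$ for each $(u,v)\in\cB_{\bx}$, and fixing the other coordinates.
\hfill$\square$
\end{lemma}
\begin{proof}
The first claim holds because the sets $\cY_v$ are disjoint. For the same reason, moving $x_u$ inside $\cY_v$ changes no entry of the row. So all the rows in the cell of $\bx$ have the same set $\cB_{\bx}$, and therefore the same cell.
\end{proof}

\section{Main Results}
We first state the construction, whose description is in Section~\ref{sec-code}.

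\begin{theorem}[OA code]\rm\label{th-code}
Let $a=\lfloor q/h\rfloor$, $p=\lceil q/a\rceil$, $g=\lfloor q/p\rfloor$ and $z=\mathrm{lcm}(\lfloor q/a\rfloor,p)$. There exists an $(h,d)$ MSR code with
\begin{align}\label{eq-upper}
\ell=z\,q^{\lceil n/g\rceil}
\end{align}
over every field with more than $4r\ell\,3^n$ elements. More precisely, there are $(\ell/q)\times\ell$ matrices $R_1,\ldots,R_n$ such that any set $\cB$ with $1\leq|\cB|\leq h$ is repaired from any $d+h-|\cB|$ helpers, where helper $j$ sends $(R_i\bc_j)_{i\in\cB}$.
\hfill$\square$
\end{theorem}

When $h$ divides $q$, \eqref{eq-upper} becomes $\ell=hq^{\lceil hn/q\rceil}$. In general $q\leq ah+h-1$, and hence
\begin{align}\label{eq-parameters}
h\leq\lfloor q/a\rfloor\leq p\leq 2h-1,\qquad g\geq\frac{q}{4h},\qquad z\leq4h^2 .
\end{align}
The following converse is proved in Section~\ref{sec-converse}.

\begin{theorem}[Converse]\rm\label{th-converse}
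Over any field, every $(h,d)$ MSR code satisfies
\begin{align}\label{eq-lower}
\ell^2\geq\left(\frac qh\right)^{\left\lceil\frac hq\left\lfloor\frac{k-1}{h}\right\rfloor\right\rceil}.
\end{align}
In particular, $\ell\geq q^{(k-1)/(2q)}$ when $h=1$.
\hfill$\square$
\end{theorem}

The proof uses only the repair of systematic nodes.

\begin{corollary}\rm\label{cor-order}
For every fixed $h$, and all parameters with $q\geq2h$ and $n\leq2k$,
\begin{align*}
\log\ell^\star(n,k,h,d)=\Theta\left(\frac kq\log q\right).
\end{align*}
\hfill$\square$
\end{corollary}
\begin{proof}
We have $k\geq r\geq q\geq2h$, so $\lfloor(k-1)/h\rfloor\geq(k-h)/h\geq k/(2h)$. Then \eqref{eq-upper}--\eqref{eq-lower} give
\begin{align*}
\frac{k}{4q}\log\frac qh\leq\log\ell^\star\leq\left(\frac{8hk}{q}+1\right)\log q+\log(4h^2).
\end{align*}
Both sides have the stated order, since $k\geq q\geq2h$.
\end{proof}

\subsection{Performance analysis}
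Let us first consider $h=1$ and $d=n-1$. Theorem~\ref{th-converse} and \cite{LWHY} give
\begin{align*}
\frac12\left\lceil\frac{k-1}{r}\right\rceil\leq\log_r\ell^\star\leq\left\lceil\frac{n}{r+1}\right\rceil .
\end{align*}
The ratio of the two sides tends to $2r/(r+1)<2$ as $k$ grows. The lower bound is stronger than \eqref{eq-AG} for all $r\geq2$. For $r=2$ this is because $\sqrt2>4/3$, and for $r\geq3$ because
\begin{align*}
\ln\frac{r^2}{r^2-r+1}\leq\frac{r-1}{r^2-r+1}<\frac1r<\frac{\ln r}{r}.
\end{align*}
At a fixed rate $\eta=k/n$ we obtain $\ell^\star\geq n^{\eta/(2-2\eta)-o(1)}$. So the degree of order $1/(1-\eta)$ in the polynomial subpacketization of \cite{SAK,YB2} cannot be avoided.

For $h=1$, Theorem~\ref{th-code} gives the known value $q^{\lceil n/q\rceil}$. For $h\geq2$ it improves on \cite{ZLH} when $q/h$ is large, dividing the exponent by $\Theta(q/h)$. The price is that the coefficients are not explicit and the field is exponentially large, whereas the codes in \cite{Ye,ZLH} are explicit over small fields. Table~\ref{tab-compare} lists some values.

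\begin{table}[!htbp]
\centering
\caption{Bounds on the subpacketization.}\label{tab-compare}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(n,k,h,d)$ & Bound \eqref{eq-AG} & Theorem~\ref{th-converse} & Earlier code & Theorem~\ref{th-code}\\ \hline
$(14,10,1,13)$ & $3$ & $8$ & $64$ \cite{LWHY} & $256$\\ \hline
$(110,100,1,109)$ & $107$ & $10^5$ & $10^{10}$ \cite{LWHY} & $10^{11}$\\ \hline
$(110,100,2,108)$ & -- & $3125$ & $10\cdot9^{55}\approx3\times10^{53}$ \cite{ZLH} & $2\times10^{22}$\\ \hline
\end{tabular}
\end{table}

\subsection{Extension to cooperative repair}
In Theorem~\ref{th-code} the download splits into one part for each failed node. For two failures this leads to the following result, which is proved in Section~\ref{sub-coop}.

\begin{corollary}\rm\label{cor-coop}
When $h=2$, the code of Theorem~\ref{th-code} is a cooperative $(2,d)$ MSR code. Hence, for $q\geq4$ and $n\leq2k$, the least subpacketization of such codes also satisfies $\log\ell=\Theta((k/q)\log q)$.
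\hfill$\square$
\end{corollary}

\subsection{Sketch of the code in Theorem~\ref{th-code}}
Suppose first that $\cY_v=\{v\}$ and that a helper sends the symbols in the rows starred by the failed nodes. Two points of different groups share a fraction $1/q^2$ of the rows. The helper then sends fewer than $2\ell/q$ symbols, and the repair is impossible by the cut-set bound. We therefore enlarge the sets $\cY_v$, store $z$ symbols (layers) in each row, and let each point read only some linear combinations of its starred symbols.

Take $(n,k,h,d)=(8,4,2,6)$. Then $q=4$, $p=g=z=2$, $\cY_1=\{1,2\}$ and $\cY_2=\{3,4\}$. Let the nodes $(1,1)$ and $(2,1)$ fail. There are two kinds of starred cells.
\begin{itemize}
\item A cell starred by both nodes has four rows. It can be decoded if one node reads the first layer of these rows and the other reads the second layer.
\item A cell starred by one node has two rows. It can be decoded if the node reads the two diagonal sums of the resulting $2\times2$ array of symbols.
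\end{itemize}
A node has to read in the same way in all its cells, and these two rules disagree. However, each rule shows that a certain determinant is a nonzero polynomial in the reading coefficients. Generic coefficients thus serve all the cells at once.

\subsection{Sketch of the converse in Theorem~\ref{th-converse}}
Let $h=1$, and let $H_i$ be the subspace read when node $i$ fails. If the $H_i$ are coordinate subspaces, they form a placement array whose columns have $\ell/q$ stars. Some row then has about $k/q$ stars. As in an OA, any $s$ columns share at most $\ell/q^s$ starred rows, so $\ell$ is at least about $q^{k/q}$. This is the counting behind the bounds for uncoded repair in \cite{TWB,BK}.

General subspaces may have no common vector at all. We replace the span of the rows with at least $s$ stars by a subspace $U_s$, which is updated to $U_s+(U_{s-1}\cap H_i)$ when column $i$ is added. For example, take $q=\ell=2$ and the three lines spanned by $(1,0)$, $(0,1)$ and $(1,1)$. The pair $(U_1,U_2)$ becomes in turn $(H_1,0)$, $(\F^2,0)$ and $(\F^2,H_3)$. So a ``row with two stars'' appears although no two of the lines meet. We show that a row with $s$ stars in this sense forces $\ell^2\geq q^s$, which is an equality in this example.

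\section{MSR Codes from the OA Placement: Proof of Theorem~\ref{th-code}}\label{sec-code}
We describe in turn the placement, the download and the decoding. All coefficients are indeterminates until Section~\ref{sub-choice}. To show that a polynomial in them is nonzero, we may substitute values from the algebraic closure $\overline{\F}$.

\subsection{Node placement and parity checks}
Let $m=\lceil n/g\rceil$, and assign distinct points $(u_j,v_j)\in[m]\times[g]$ to the nodes $j\in[n]$. Since $gp\leq q$, we can fix pairwise disjoint $p$-subsets $\cY_1,\ldots,\cY_g$ of $[q]$. The content of node $j$ is a function $\bc_j:[q]^m\to\F^z$, so $\ell=zq^m$.

For $j\in[n]$ and $t\in[r]$, take scalar indeterminates $\lambda_{j,t}$ and $\psi_{j,t}(y',y)$, where $y'\in\cY_{v_j}$ and $y\in[q]$. Define
\begin{align*}
(\Psi_{j,t}\bc)(\bx)=
\begin{cases}
\sum_{y\in[q]}\psi_{j,t}(x_{u_j},y)\,\bc(\bx[u_j\to y]) & \text{if } x_{u_j}\in\cY_{v_j},\\
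0&\text{otherwise,}
\end{cases}
\end{align*}
and $\Theta_{j,t}=\lambda_{j,t}I+\Psi_{j,t}$. The code consists of the solutions of
\begin{align}\label{eq-checks}
\sum_{j\in[n]}\Theta_{j,t}\bc_j=0,\qquad t\in[r].
\end{align}
It is an $(n,k,\ell)$ MDS array code provided that, for every $r$-subset $\mathcal{E}$ of $[n]$, the matrix $(\Theta_{j,t})_{t\in[r],j\in\mathcal{E}}$ is nonsingular. Its determinant is a nonzero polynomial: set every $\psi_{j,t}$ to zero, and let $(\lambda_{j,t})_{t\in[r],j\in\mathcal{E}}$ be the identity matrix.

\subsection{Download}
For $i\in[n]$ and $y\in\cY_{v_i}$, let $K_{i,y}$ be a $z\times z$ matrix of indeterminates. Define
\begin{align*}
(R_i\bc)(\bx)=\sum_{y\in\cY_{v_i}}K_{i,y}\,\bc(\bx[u_i\to y]).
\end{align*}
This does not depend on $x_{u_i}$. We view it as a function of the other $m-1$ coordinates, so it consists of $\ell/q$ symbols.

For every $j\neq i$ there is a matrix $\Theta^{(i)}_{j,t}$ such that
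\begin{align}\label{eq-commute}
R_i\Theta_{j,t}=\Theta^{(i)}_{j,t}R_i .
\end{align}
Indeed, if $u_j=u_i$, then $\Psi_{j,t}\bc$ vanishes on every row read by $R_i$, and we take $\Theta^{(i)}_{j,t}=\lambda_{j,t}I$. If $u_j\neq u_i$, then $\Psi_{j,t}$ acts with scalar coefficients on a coordinate that $R_i$ does not touch. In this case we take $\lambda_{j,t}I+\Psi_{j,t}$, acting on functions of the remaining $m-1$ coordinates.

\subsection{Decoding}
Fix a failure pattern $\cB$ with $1\leq|\cB|\leq h$, and $d+h-|\cB|$ helpers. The remaining nodes form a set $\cI$ of size $n-d-h=r-q$. For each $i\in\cB$, apply $R_i$ to \eqref{eq-checks}. By \eqref{eq-commute}, the terms of the helpers can be computed from the download. Writing $\mathbf{w}_{i,l}=R_i\bc_l$ for $l\in\cI$, we thus know the values of
\begin{align}\label{eq-system}
\sum_{j\in\cB}R_i\Theta_{j,t}\bc_j+\sum_{l\in\cI}\Theta^{(i)}_{l,t}\mathbf{w}_{i,l},\qquad i\in\cB,\ t\in[r].
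\end{align}
We treat the $\bc_j$ and the $\mathbf{w}_{i,l}$ as independent unknowns. There are $|\cB|\ell+|\cB|(r-q)\ell/q=|\cB|r\ell/q$ scalar unknowns, and the same number of equations.

\begin{proposition}\rm\label{pro-det}
The determinant of the system \eqref{eq-system} is a nonzero polynomial.
\hfill$\square$
\end{proposition}

We reduce the proposition to the following statement on a single cell, whose proof is in Appendix~\ref{app-cell}. A line in direction $i$ is the set of the $P$ vectors of $\mathbb{Z}_P^b$ with given coordinates outside position $i$.

\begin{lemma}\rm\label{le-cell}
Let $1\leq b\leq P$ and let $P$ divide $z$. Let $\alpha_{j,y}\in\overline{\F}^P$, for $j\in[b]$ and $y\in\mathbb{Z}_P$, be vectors any $P$ of which are independent. Consider the square system in the unknowns $\be_j(\bx)\in\overline{\F}^z$, where $j\in[b]$ and $\bx\in\mathbb{Z}_P^b$, given by
\begin{align}\label{eq-cell}
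\sum_{\bx\in\mathcal{L}}\sum_{j\in[b]}\alpha_{j,x_j}\otimes K_{i,x_i}\be_j(\bx)=0
\end{align}
for all $i\in[b]$ and all lines $\mathcal{L}$ in direction $i$. Its determinant is a nonzero polynomial in the entries of the $z\times z$ matrices $K_{i,y}$.
\hfill$\square$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro-det}]
\emph{Step 1: removing $\cI$.} Choose a bijection $l\mapsto t_l$ from $\cI$ to $\{q+1,\ldots,r\}$. For $l\in\cI$, set $\psi_{l,t}=0$ for all $t$, and let $\lambda_{l,t}$ be $1$ for $t=t_l$ and $0$ otherwise. For $j\in\cB$, set $\lambda_{j,t}=0$ for all $t$, and $\psi_{j,t}=0$ for $t>q$. The expressions in \eqref{eq-system} with $t>q$ are now exactly the $\mathbf{w}_{i,l}$. It remains to treat
\begin{align}\label{eq-reduced}
R_i\sum_{j\in\cB}\Psi_{j,t}\bc_j,\qquad i\in\cB,\ t\in[q].
\end{align}

\emph{Step 2: splitting the checks.} Partition $[q]$ into $a$ parts, each of size $\lfloor q/a\rfloor$ or $p$. Let $\cQ$ be a part and let $P=|\cQ|$. Then $h\leq P\leq p$ by \eqref{eq-parameters}, and $P$ divides $z$. Fix injections $\iota_v:\cQ\to\cY_v$ for $v\in[g]$. Fix also vectors $\alpha_{j,y}\in\overline{\F}^{\cQ}$, for $j\in\cB$ and $y\in\cQ$, any $P$ of which are independent; distinct Vandermonde vectors will do. For $t,y\in\cQ$ set
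\begin{align*}
\psi_{j,t}(\iota_{v_j}(y),y)=\alpha_{j,y}(t),
\end{align*}
and set the other entries of $\psi_{j,t}$ to zero. We do this for every part.

The expressions in \eqref{eq-reduced} with $t\in\cQ$ now involve only the unknowns $\bc_j(\bx)$ with $x_{u_j}\in\cQ$. This subsystem has $|\cB|P\ell/q$ equations and as many unknowns. So the determinant of \eqref{eq-reduced} is, up to sign, a product over the parts of polynomials in the entries of the $K_{i,y}$. It suffices to show that each factor is nonzero.

\emph{Step 3: splitting the rows.} Fix a part $\cQ$ and let $\cY'_v=\iota_v(\cQ)$. Set $K_{i,y}=0$ for $y\notin\cY'_{v_i}$. Define $\cB_{\bx}$ and the cells from the node-placement array of $\cY'_1,\ldots,\cY'_g$. For $j\in\cB_{\bx}$, write $x_{u_j}=\iota_{v_j}(y_j)$ and put
\begin{align*}
\be_j(\bx)=\bc_j(\bx[u_j\to y_j]).
\end{align*}
This is a one-to-one renaming of the unknowns of the subsystem. For $t\in\cQ$ we have
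\begin{align*}
\sum_{j\in\cB}(\Psi_{j,t}\bc_j)(\bx)=\sum_{j\in\cB_{\bx}}\alpha_{j,y_j}(t)\,\be_j(\bx).
\end{align*}
Each value of $R_i$ combines the rows $\bx[u_i\to y]$ with $y\in\cY'_{v_i}$. By Lemma~\ref{le-partition}, these rows form a line in one cell starred by $i$, and every such line occurs exactly once. So the subsystem splits over the cells with $\cB_{\bx}\neq\emptyset$. After identifying $\cQ$ with $\mathbb{Z}_P$, the system on a cell is \eqref{eq-cell} with $b=|\cB_{\bx}|\leq h\leq P$. By Lemma~\ref{le-cell}, each cell contributes a nonzero polynomial in the remaining $K_{i,y}$, and hence their product is nonzero.
\end{proof}

\subsection{Choice of the coefficients}\label{sub-choice}
There are at most $2^n$ sets $\mathcal{E}$ and at most $3^n$ pairs $(\cB,\cI)$. Each of the corresponding matrices has at most $r\ell$ rows and entries of degree at most $2$. So the product of all the determinants is a nonzero polynomial over $\F$ of degree at most $4r\ell\,3^n$. Since $\F$ has more elements than this, the product is nonzero at some point over $\F$. At this point the code is MDS and every system \eqref{eq-system} has a unique solution. This proves Theorem~\ref{th-code}.

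\subsection{Cooperative repair: Proof of Corollary~\ref{cor-coop}}\label{sub-coop}
Let $\cB=\{i,j\}$. Replacement node $i$ downloads $R_i\bc_l$ from every helper $l$. By \eqref{eq-commute}, its half of \eqref{eq-system} has the form
\begin{align*}
M_iX_i+N_iR_i\bc_j,\qquad\text{where } X_i=(\bc_i,(\mathbf{w}_{i,l})_{l\in\cI}).
\end{align*}
Here $M_i$ is the matrix of \eqref{eq-system} for the pair $(\{i\},\cI)$, so it is invertible. Applying $M_i^{-1}$ and keeping the first $\ell$ coordinates, node $i$ obtains $\hat{\bc}_i=\bc_i+L_iR_i\bc_j$ for a known matrix $L_i$. In the same way node $j$ obtains $\hat{\bc}_j=\bc_j+L_jR_j\bc_i$.

Node $j$ sends the $\ell/q$ symbols $R_i\hat{\bc}_j$ to node $i$, which computes
\begin{align*}
\hat{\bc}_i-L_iR_i\hat{\bc}_j=(I-L_iR_iL_jR_j)\bc_i .
\end{align*}
The matrix on the right is invertible. To see this, let $\bc_i$ be in its kernel and put $\bc_j=-L_jR_j\bc_i$. Then $X_i=-M_i^{-1}N_iR_i\bc_j$ and $X_j=-M_j^{-1}N_jR_j\bc_i$ begin with $\bc_i$ and $\bc_j$ respectively, and they make all of \eqref{eq-system} vanish. Hence $\bc_i=0$. So node $i$ recovers its content, and by symmetry so does node $j$. The order of $\log\ell$ follows from the two bounds in the proof of Corollary~\ref{cor-order}.

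\section{Star Counts for Linear Repair Schemes: Proof of Theorem~\ref{th-converse}}\label{sec-converse}
Let $\rho=q/h>1$ and $\mu=\lfloor(k-1)/h\rfloor$. Fix pairwise disjoint $h$-subsets $\cB_1,\ldots,\cB_\mu$ of $[k-1]$. In this section $V=\F^\ell$ consists of row vectors, and matrices act on the right. We start from the following lemma, whose proof is in Appendix~\ref{app-align}.

\begin{lemma}\rm\label{le-align}
Given an $(h,d)$ MSR code, there are subspaces $H_1,\ldots,H_\mu$ of $V$ of dimension $\ell/\rho$, and $\ell\times\ell$ matrices $\Phi_{j,t}$ for $j\in[k-1]$ and $t\in[q]$, such that for every $i\in[\mu]$:
\begin{enumerate}
\item[C1.] $H_i\Phi_{j,t}=H_i$ for all $j\notin\cB_i$ and all $t$;
\item[C2.] if $\xi_1,\ldots,\xi_q\in H_i$ satisfy $\sum_t\xi_t\Phi_{j,t}=0$ for all $j\in\cB_i$, then $\xi_1=\cdots=\xi_q=0$.
\hfill$\square$
\end{enumerate}
\end{lemma}

\subsection{Star counts}
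For $0\leq i\leq\mu$ and $s\geq0$, define subspaces $U_{i,s}$ as follows. Let $U_{i,0}=V$ for all $i$, let $U_{0,s}=0$ for $s\geq1$, and let
\begin{align}\label{eq-chain}
U_{i,s}=U_{i-1,s}+(U_{i-1,s-1}\cap H_i),\qquad i,s\geq1 .
\end{align}
By induction on $i$, we have $U_{i,s+1}\subseteq U_{i,s}$, and $U_{i,s}=0$ for $s>i$. When the $H_i$ are coordinate subspaces, $U_{i,s}$ is spanned by the rows having at least $s$ stars in the first $i$ columns.

The two summands in \eqref{eq-chain} intersect in $U_{i-1,s}\cap H_i$. Therefore
\begin{align*}
\dim U_{i,s}=\dim U_{i-1,s}+\dim(U_{i-1,s-1}\cap H_i)-\dim(U_{i-1,s}\cap H_i).
\end{align*}
When we sum over $s\geq1$, the last two terms telescope to $\dim H_i=\ell/\rho$. So $\sum_{s\geq1}\dim U_{\mu,s}=\mu\ell/\rho$. Let $\sigma$ be the largest $s$ with $U_{\mu,s}\neq0$. Each term of the sum is at most $\ell$, and thus
\begin{align}\label{eq-sigma}
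\sigma\geq\lceil\mu/\rho\rceil .
\end{align}

\subsection{Maps preserving the repair subspaces}
Let $\cA_i$ be the linear space of all $\ell\times\ell$ matrices $A$ such that $H_{i'}A\subseteq H_{i'}$ for every $i'\leq i$. Then $\dim\cA_0=\ell^2$, $\cA_i\subseteq\cA_{i-1}$, and every $\cA_i$ contains the identity. For a subspace $U$ of $V$, define
\begin{align*}
f_i(U)=\dim\{A|_U\ |\ A\in\cA_i\}.
\end{align*}

\begin{proposition}\rm\label{pro-rank}
For every $i\in[\mu]$ and all subspaces $U,W$ of $V$,
\begin{align}
f_i(U+W)&\leq f_i(U)+f_i(W)-f_i(U\cap W),\label{eq-submodular}\\
f_{i-1}(U)&\geq f_i(U)+(\rho-1)f_i(U\cap H_i).\label{eq-gain}
\end{align}
\hfill$\square$
\end{proposition}
\begin{proof}
Let $\mathcal{N}(U)=\{A\in\cA_i\ |\ A|_U=0\}$, so that $f_i(U)=\dim\cA_i-\dim\mathcal{N}(U)$. We have $\mathcal{N}(U+W)=\mathcal{N}(U)\cap\mathcal{N}(W)$ and $\mathcal{N}(U\cap W)\supseteq\mathcal{N}(U)+\mathcal{N}(W)$. Taking dimensions gives \eqref{eq-submodular}.

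For \eqref{eq-gain}, put $W=U\cap H_i$. Given $A_1,\ldots,A_q\in\cA_i$, let
\begin{align*}
E_j=\sum_{t\in[q]}A_t\Phi_{j,t},\qquad j\in\cB_i .
\end{align*}
The set $\cB_i$ is disjoint from $\cB_1,\ldots,\cB_{i-1}$, so $E_j\in\cA_{i-1}$ by Condition C1. The restrictions $(E_j|_W)_{j\in\cB_i}$ depend linearly on $(A_t|_W)_{t\in[q]}$. Suppose that $E_j|_W=0$ for all $j\in\cB_i$, and let $\xi\in W$. The vectors $\xi A_t$ lie in $H_i$, so they all vanish by Condition C2. Hence this linear map is injective, and $qf_i(W)\leq hf_{i-1}(W)$, i.e.,
\begin{align}\label{eq-inside}
f_{i-1}(W)\geq\rho f_i(W).
\end{align}
Next, since $W\subseteq U$, the difference $f_i(U)-f_i(W)$ is the dimension of $\{A|_U\ |\ A\in\cA_i,\ A|_W=0\}$. This space can only grow when $\cA_i$ is replaced by $\cA_{i-1}$. So
\begin{align}\label{eq-outside}
f_{i-1}(U)-f_{i-1}(W)\geq f_i(U)-f_i(W).
\end{align}
Adding \eqref{eq-inside} and \eqref{eq-outside} gives \eqref{eq-gain}.
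\end{proof}

\subsection{The weighted count}
We give a row with $s$ stars the total weight $\rho^s$. That is, let $w_0=1$ and $w_s=\rho^s-\rho^{s-1}$ for $s\geq1$, and define
\begin{align*}
\Omega_i=\sum_{s\geq0}w_sf_i(U_{i,s}).
\end{align*}
Let us show that $\Omega_i\leq\Omega_{i-1}$. Write $\gamma_s=f_i(U_{i-1,s}\cap H_i)$. From \eqref{eq-chain} and \eqref{eq-submodular},
\begin{align*}
f_i(U_{i,s})\leq f_i(U_{i-1,s})+\gamma_{s-1}-\gamma_s,\qquad s\geq1 .
\end{align*}
The weights satisfy $w_1=(\rho-1)w_0$ and $w_{s+1}-w_s=(\rho-1)w_s$ for $s\geq1$. It follows that
\begin{align*}
\sum_{s\geq1}w_s(\gamma_{s-1}-\gamma_s)=(\rho-1)\sum_{s\geq0}w_s\gamma_s .
\end{align*}
Using $U_{i,0}=U_{i-1,0}$ and then \eqref{eq-gain}, we obtain
\begin{align*}
\Omega_i\leq\sum_{s\geq0}w_s\big(f_i(U_{i-1,s})+(\rho-1)\gamma_s\big)\leq\sum_{s\geq0}w_sf_{i-1}(U_{i-1,s})=\Omega_{i-1}.
\end{align*}

Finally, $\Omega_0=f_0(V)=\ell^2$. The identity belongs to $\cA_\mu$, so $f_\mu(U_{\mu,s})\geq1$ for every $s\leq\sigma$. Hence
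\begin{align*}
\ell^2=\Omega_0\geq\Omega_\mu\geq\sum_{s=0}^{\sigma}w_s=\rho^{\sigma}.
\end{align*}
Together with \eqref{eq-sigma}, this proves Theorem~\ref{th-converse}.

\section{Conclusion}
By viewing failure patterns as the users of a multiaccess network, we showed that high-rate linear MSR codes for any fixed number of failures have least subpacketization $q^{\Theta(k/q)}$. The same holds for the cooperative repair of two failures. The constant in the exponent is not determined: our bounds leave a factor of about $2$ for one failure, and a factor that grows with $h$ in general. Explicit versions of Theorem~\ref{th-code} over small fields, and the cooperative repair of three or more failures, also remain open.

\appendices
\section{Proof of Lemma~\ref{le-cell}}\label{app-cell}
There are $bP^bz$ scalar unknowns and $bP^{b-1}\cdot Pz$ scalar equations, so the system is square. It suffices to find matrices $K_{i,y}$ for which it has only the zero solution. By taking block diagonal matrices, we may assume that $z=P$.

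Index the $z$ layers by $\mathbb{Z}_P$, and regard $1,\ldots,b$ as distinct elements of $\mathbb{Z}_P$. Let $\mathcal{O}=\mathbb{Z}_P\setminus[b]$ and $\mathcal{O}_i=\mathcal{O}\cup\{i\}$, so that $|\mathcal{O}_i|=P-b+1$. For $\tau\in\mathbb{Z}_P$ define
\begin{align*}
(K_{i,y}\be)_\tau=
\begin{cases}
\be_{\tau-y}&\text{if }\tau-y\in\mathcal{O}_i,\\
0&\text{otherwise.}
\end{cases}
\end{align*}
On the line through $\bx$ in direction $i$, layer $\tau$ of \eqref{eq-cell} reads
\begin{align*}
\sum_{\kappa\in\mathcal{O}_i}\alpha_{i,\tau-\kappa}\,\be_i(\bx[i\to\tau-\kappa])_\kappa
+\sum_{j\neq i}\alpha_{j,x_j}\sum_{\kappa\in\mathcal{O}_i}\be_j(\bx[i\to\tau-\kappa])_\kappa=0 .
\end{align*}
This is a linear relation among $(P-b+1)+(b-1)=P$ of the vectors $\alpha_{j,y}$, so all its coefficients vanish. Letting $\bx$ and $\tau$ vary, the first sum gives
\begin{align}\label{eq-own}
\be_i(\bx)_\kappa=0\qquad\text{for all } i\in[b],\ \bx\in\mathbb{Z}_P^b,\ \kappa\in\mathcal{O}_i .
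\end{align}
In the coefficient of $\alpha_{j,x_j}$, the terms with $\kappa\in\mathcal{O}$ vanish by \eqref{eq-own} applied to $j$. Only the term $\kappa=i$ remains, so $\be_j(\bx)_i=0$ for all $\bx$ and all $i\in[b]\setminus\{j\}$. Together with \eqref{eq-own}, every layer of every $\be_j(\bx)$ is zero.

\section{Proof of Lemma~\ref{le-align}}\label{app-align}
We use only the first $k+q=d+h$ nodes. The vectors $\bc_1,\ldots,\bc_k$ can be chosen freely, and
\begin{align*}
\bc_{k+t}=\sum_{j\in[k]}G_{t,j}\bc_j,\qquad t\in[q].
\end{align*}
Each $G_{t,j}$ is invertible, because the nodes in $([k]\setminus\{j\})\cup\{k+t\}$ determine $\bc_j$. Define
\begin{align*}
\Phi_{j,t}=G_{t,k}^{-1}\,G_{t,j}\,G_{1,j}^{-1}\,G_{1,k}.
\end{align*}

Fix $i\in[\mu]$, and let $S_j$ be the matrices used to repair $\cB_i$ from the $d$ helpers in $[k+q]\setminus\cB_i$. The download determines the lost content, and both are linear in the word. So there are matrices $T$ and $T_j$ with
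\begin{align*}
(\bc_j)_{j\in\cB_i}=T\,(S_{k+t}\bc_{k+t})_{t\in[q]}+\sum_{j\in[k]\setminus\cB_i}T_jS_j\bc_j ,
\end{align*}
where $T$ has size $h\ell\times h\ell$. Comparing the coefficients of $(\bc_j)_{j\in\cB_i}$ shows that $T$ is the inverse of the square matrix
\begin{align*}
M=(S_{k+t}G_{t,j})_{t\in[q],\,j\in\cB_i}.
\end{align*}
In particular, every $S_{k+t}$ has full row rank $h\ell/q$.

For $j\in[k]\setminus\cB_i$, comparing the coefficients of $\bc_j$ gives $(S_{k+t}G_{t,j})_{t\in[q]}=-T^{-1}T_jS_j$. Thus $\row(S_{k+t})G_{t,j}\subseteq\row(S_j)$. Since $S_j$ has only $h\ell/q$ rows,
\begin{align}\label{eq-aligned}
\row(S_{k+t})\,G_{t,j}=\row(S_j),\qquad t\in[q],\ j\in[k]\setminus\cB_i .
\end{align}
Let $H_i=\row(S_k)$. As $k\notin\cB_i$, it has dimension $h\ell/q$. For $j\notin\cB_i$, by \eqref{eq-aligned} the four factors of $\Phi_{j,t}$ take $H_i$ in turn to $\row(S_{k+t})$, $\row(S_j)$, $\row(S_{k+1})$ and $H_i$. This is Condition C1.

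Now let $\xi_1,\ldots,\xi_q$ be as in Condition C2. By \eqref{eq-aligned} with $j=k$, we can write $\xi_tG_{t,k}^{-1}=\zeta_tS_{k+t}$ for some row vectors $\zeta_t$. Cancelling the invertible factor $G_{1,j}^{-1}G_{1,k}$ gives $\sum_t\zeta_tS_{k+t}G_{t,j}=0$ for all $j\in\cB_i$, i.e., $(\zeta_1,\ldots,\zeta_q)M=0$. Since $M$ is invertible, all the $\zeta_t$, and hence all the $\xi_t$, are zero.

\end{document}
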